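\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title{On subgroup perfect codes in coset graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $H\le A\le G$. The subgroup $A$ is called a perfect code of the pair $(G,H)$ if $A/H$ is a perfect code in some $G$-invariant graph on $G/H$. For $H=1$ these graphs are Cayley graphs, and such subgroups were characterized by Zhang and Zhou and by Chen, Wang and Xia. We extend their criterion, and its reduction to $2$-groups, to all triples $H\le A\le G$, and hence to all vertex-transitive graphs. This solves a problem of Wang and Zhang. We also prove that, for an odd prime power $q=p^f\ge5$, the maximal subgroup $\PGaL_2(q)$ of $S_{q+1}$ fails to be a perfect code exactly when $f$ is even and $p\equiv1\pmod 8$. This answers the question of Xia, Zhang and Zhang whether a maximal subgroup of a symmetric group can fail to be a perfect code.
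\end{abstract}

\section{Introduction}

Throughout, groups and sets are finite, graphs are simple and undirected, and groups act on the left.

A set $C$ of vertices of a graph is a \emph{perfect code} if it is independent and each vertex outside $C$ has exactly one neighbour in $C$. The notion comes from coding theory, and Biggs \cite{Big} began its study in distance-transitive graphs. Perfect codes with a group structure play the part of linear codes, and one would like to know which subgroups can occur.

\medskip
\textbf{Subgroup perfect codes of groups.}~
Following Huang, Xia and Zhou \cite{HXZ}, a subgroup $A$ of $G$ is a \emph{perfect code of $G$} if it is a perfect code in some Cayley graph of $G$. They characterized the normal subgroups with this property. Zhang and Zhou \cite[Theorem 3.1]{ZZ} treated arbitrary subgroups: $A$ is a perfect code of $G$ if and only if $gA$ contains an involution whenever $g\notin A$ and $|A\{g,g^{-1}\}A|/|A|$ is odd. Equivalent criteria are due to Chen, Wang and Xia \cite{CWX}. Zhang \cite{Z} then showed that $A$ can be replaced by one of its Sylow $2$-subgroups, and Qiao et al.\ \cite{Q} expressed the resulting condition in terms of split extensions.

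Xia, Zhang and Zhang \cite[Question 1.9]{XZZ} asked whether some maximal subgroup of $S_n$ is not a perfect code. There is no example with $n\le9$, or among the intransitive subgroups \cite{XZZ}. Certain affine subgroups were excluded in \cite{XZZ,Q}.

\medskip
\textbf{Subgroup perfect codes of pairs.}~
A \emph{coset graph} on $G/H$ is a graph on the left cosets of $H$ that is invariant under left multiplication by $G$. Every vertex-transitive graph has this form, and the case $H=1$ gives the Cayley graphs. For $H\le A\le G$, Wang and Zhang \cite{WZ} call $A$ a \emph{perfect code of $(G,H)$} if $A/H$ is a perfect code in some coset graph on $G/H$. They showed that this means that $A$ has a left transversal $X$ with $XH=HX^{-1}$, and they generalized the necessity part of the theorem of Zhang and Zhou. They asked whether their necessary condition is sufficient and, if not, what must be added to it \cite[Problem 5.1]{WZ}.

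It was shown in \cite{XZZ} that the condition is not sufficient. The same paper gives further characterizations by transversals when $H$ is a perfect code of $G$. Abdollahi, Akhlaghi and Arezoomand \cite{AAA} settled the case where $A$ is normal in $G$. As far as we know, no criterion that decides the existence of $X$ has been available in general.

\medskip
\textbf{Main results.}~
In Section \ref{sec:gen} we prove such a criterion, with no hypothesis on $H$ or $A$ (see Theorem \ref{main}). It has two parts. The first says that subgroups of $A$ which are conjugate in $G$ fix equally many points of $A/H$. The second is a parity condition, which becomes the condition of Zhang and Zhou when $H=1$. This solves the remaining part of the problem of Wang and Zhang, and contains the perfect code criterion of \cite{AAA}.

In Section \ref{sec:two} we show that the parity condition can be tested in $2$-subgroups of the groups $N_G(K)/K$ with $K\le H$ (see Theorem \ref{local}). This extends the reduction in \cite{Z,Q} to all pairs. We deduce simpler criteria under assumptions of odd order or odd index (see Theorems \ref{oddH} and \ref{odd}).

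Section \ref{sec:sym} concerns symmetric groups. We show that $S_m$ is a perfect code of $(S_n,H)$ for every $H\le S_m$ (see Theorem \ref{sym}). We then determine the odd $q$ for which $\PGaL_2(q)$ is a perfect code of $S_{q+1}$ (see Theorem \ref{proj}). This yields infinitely many maximal subgroups of symmetric groups that are not perfect codes, such as $\PGaL_2(289)<S_{290}$.

The criteria also apply to \emph{total} perfect codes, in which every vertex has exactly one neighbour in the code. By \cite[Section 2]{WZ}, one only has to add the condition that $|N_A(H):H|$ is even.

\section{Lemmas}

The lemmas in this section turn our problem into that of extending a group action from a subgroup of index $2$, and then solve the latter. For a $D$-set $X$ and $K\le D$, let $X^K$ be the set of points fixed by $K$, and let $m_D(X,K)$ be the number of $D$-orbits on $X$ isomorphic to $D/K$. If $D\le E$, we say that $X$ \emph{extends to $E$} if the action of $D$ is the restriction of an action of $E$ on $X$. The first lemma is classical.

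\begin{lem}[Burnside {\cite[Chapter XII]{Bur}}]\label{marks}
Two $D$-sets $X$ and $Y$ are isomorphic if and only if $|X^K|=|Y^K|$ for all $K\le D$.
\end{lem}

Let $D$ have index $2$ in $E$. We call $K\le D$ \emph{obstructed in $E$} if $N_E(K)\setminus D$ is nonempty but contains no element whose square lies in $K$.

\begin{lem}\label{ext}
Let $D$ have index $2$ in $E$, and let $t\in E\setminus D$. A $D$-set $X$ extends to $E$ if and only if the following hold:
\begin{enumerate}[\rm (a)]
\item $|X^{tKt^{-1}}|=|X^K|$ for all $K\le D$;
\item $m_D(X,K)$ is even for all $K\le D$ obstructed in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by $t$ induces a permutation of order at most $2$ on the conjugacy classes of subgroups of $D$. It fixes the class of $K$ exactly when $N_E(K)\not\le D$. Apply Lemma \ref{marks} to $X$ and to the $D$-set obtained by letting $d$ act on $X$ as $t^{-1}dt$. This shows that (a) is equivalent to
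\begin{equation}\label{symm}
m_D(X,K)=m_D(X,tKt^{-1})\quad\text{for all }K\le D.
\end{equation}

Consider the restriction to $D$ of a transitive $E$-set $E/J$. If $J\le D$, it is $D/J\sqcup D/tJt^{-1}$. It thus contributes one orbit to each of two interchanged classes, or two orbits to a fixed class. If $J\not\le D$, the restriction is $D/K$, where $K=J\cap D$ has index $2$ in $J$. The subgroups $K$ arising in this second way are those normalized by some $y\in E\setminus D$ with $y^2\in K$, as one can take $J=K\langle y\rangle$. In other words, they are the unobstructed subgroups whose class is fixed.

Now $X$ extends to $E$ if and only if it is a disjoint union of $D$-sets of these two kinds. Such a union satisfies \eqref{symm} and (b). Conversely, \eqref{symm} and (b) allow us to group the orbits belonging to nonfixed or obstructed classes into sets of the first kind, and each remaining orbit is of the second kind.
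\end{proof}

\begin{lem}\label{loc}
In the setting of Lemma \ref{ext}, suppose that $X$ satisfies {\rm (a)} but does not extend to $E$. Then there are subgroups $K\le D$ and $K\le F\le N_E(K)$ such that $F/K$ is a $2$-group, $F\not\le D$, $m_{F\cap D}(X,K)$ is odd, and no element of $F\setminus D$ has its square in $K$.
\end{lem}

\begin{proof}
Let $K_1,\ldots,K_k$ represent the $D$-classes of obstructed subgroups for which $m_D(X,K_i)$ is odd. By Lemma \ref{ext} we have $k\ge1$. We may assume that $K=K_1$ has the largest order. Write
\[
X\cong Y\sqcup D/K_1\sqcup\cdots\sqcup D/K_k .
\]
Since $t$ fixes the class of each $K_i$, the set $Y$ satisfies \eqref{symm} and (b). So $Y$ extends to $E$.

Let $F/K$ be a Sylow $2$-subgroup of $N_E(K)/K$, and set $D_0=F\cap D$. As $N_D(K)$ has index $2$ in $N_E(K)$, we have $|F:D_0|=2$, and $|N_D(K):D_0|$ is odd. Moreover, $K$ is obstructed in $F$.

It remains to count the $D_0$-orbits isomorphic to $D_0/K$, all of which consist of points fixed by $K$. Their number in $Y$ is even by Lemma \ref{ext}, because $Y$ extends to $F$. There are none in $D/K_i$ for $i>1$, because $K$ lies in no $D$-conjugate of $K_i$. Finally, $(D/K)^K=N_D(K)/K$ consists of $|N_D(K):D_0|$ such orbits. Hence $m_{D_0}(X,K)$ is odd.
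\end{proof}

Given $H\le A\le G$, we always write $B=A/H$. The translates $gB$ partition $G/H$ and will be called \emph{blocks}. For $g\in G\setminus A$, let
\[
L_g=A\cap gAg^{-1},
\]
and let $M_g$ be the stabilizer in $G$ of the unordered pair $\{B,gB\}$. Then $M_g\cap A=L_g$ and $|M_g:L_g|\le2$. The elements of $M_g\setminus L_g$ are precisely those $x\in gA$ with $x^2\in A$.

\begin{lem}\label{match}
Let $H\le A\le G$. Then $A$ is a perfect code of $(G,H)$ if and only if, for every $g\in G\setminus A$, the $L_g$-sets $B$ and $gB$ are isomorphic and the $L_g$-set $B$ extends to $M_g$.
\end{lem}

\begin{proof}
Suppose that $B$ is a perfect code in a coset graph. Then so is $gB$, and hence the edges between $B$ and $gB$ form an $M_g$-invariant perfect matching. This matching defines an isomorphism of $L_g$-sets from $B$ to $gB$. Also, $M_g$ acts on its set of edges, which is isomorphic to $B$ as an $L_g$-set. This proves the necessity.

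For the sufficiency, we first find an $M_g$-invariant perfect matching between $B$ and $gB$. If $M_g=L_g$, any isomorphism $B\to gB$ provides one. Otherwise let $*$ be an action of $M_g$ on $B$ extending that of $L_g$. Take $x\in M_g\setminus L_g$ and define a bijection $\theta:B\to gB$ by
\[
\theta(v)=x(x^{-1}*v).
\]
Replacing $x$ by an element of $xL_g$ does not change $\theta$. Using $lx$ in place of $x$ gives $\theta(lv)=l\theta(v)$ for $l\in L_g$. Using $x^{-1}$ in place of $x$ gives $x\theta(v)=x*v$. Since also $xv=\theta(x*v)$, the matching $\{\{v,\theta(v)\}:v\in B\}$ is $M_g$-invariant.

Now choose a representative $\{B,gB\}$ of each $G$-orbit on unordered pairs of distinct blocks, together with such a matching. Take all images under $G$ of the chosen edges. The resulting coset graph has no edge inside a block. By $M_g$-invariance, it has exactly a perfect matching between any two blocks. So $B$ is a perfect code in it.
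\end{proof}

\section{A general criterion for subgroup perfect codes}
\label{sec:gen}

Let $H\le A\le G$. For $K\le D\le A$, set
\[
\fix(K)=|B^K|=\frac{|\{a\in A:a^{-1}Ka\le H\}|}{|H|},\qquad \mu(D,K)=m_D(B,K).
\]
Thus $\mu(D,K)$ counts the double cosets $DaH\subseteq A$ for which $D\cap aHa^{-1}$ is conjugate to $K$ in $D$. Both numbers are unchanged under conjugation by $A$.

We call $(G,A,H)$ \emph{stable} if
\begin{equation}\label{stable}
\fix(gKg^{-1})=\fix(K)\quad\text{whenever }K\le H,\ g\in G\text{ and }gKg^{-1}\le A.
\end{equation}
The same equality then holds with $K\le A$ in place of $K\le H$, since a subgroup with a fixed point on $B$ is conjugate in $A$ to a subgroup of $H$. This notion is borrowed from the stable sets of fusion theory; see, for example, \cite{Reeh}. Our main result is as follows.

\begin{theorem}\label{main}
Let $H\le A\le G$. Then $A$ is a perfect code of $(G,H)$ if and only if the following hold:
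\begin{enumerate}[\rm (a)]
\item $(G,A,H)$ is stable;
\item for every $x\in G\setminus A$ such that $x^2\in A$ and $x$ normalizes $K=H\cap xAx^{-1}$, either $xA$ contains an element $y\in N_G(K)$ with $y^2\in K$, or $\mu(A\cap xAx^{-1},K)$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g\in G\setminus A$ and $J\le L_g$ we have $|(gB)^J|=\fix(g^{-1}Jg)$. So, by Lemma \ref{marks}, condition (a) holds if and only if $B$ and $gB$ are isomorphic $L_g$-sets for all $g\in G\setminus A$.

Suppose that $A$ is a perfect code of $(G,H)$. Then (a) follows from Lemma \ref{match}. Let $x$ and $K$ be as in (b), with $\mu(L_x,K)$ odd. Then $x\in N_{M_x}(K)\setminus L_x$. The $L_x$-set $B$ extends to $M_x$ by Lemma \ref{match}, so $K$ is not obstructed in $M_x$ by Lemma \ref{ext}. Hence some $y\in M_x\setminus L_x\subseteq xA$ normalizes $K$ and satisfies $y^2\in K$. This proves (b).

Conversely, assume (a) and (b). By Lemma \ref{match}, it suffices to extend the $L_g$-set $B$ to $M_g$ whenever $M_g\ne L_g$. Suppose that this is impossible for some $g$. Stability gives condition (a) of Lemma \ref{ext}. So there is a subgroup $K\le L_g$, obstructed in $M_g$, with $\mu(L_g,K)$ odd. In particular, $K$ is the stabilizer in $L_g$ of a point $aH\in B$. Conjugating $K$, $L_g$ and $M_g$ by $a^{-1}$ replaces $g$ by $a^{-1}g$, so we may assume that
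\[
K=L_g\cap H=H\cap gAg^{-1}.
\]
Choose $x\in N_{M_g}(K)\setminus L_g$. Then $xA=gA$ and $x^2\in A$, so $L_x=L_g$ and $K=H\cap xAx^{-1}$. By (b), there is $y\in gA\cap N_G(K)$ with $y^2\in K$. As $y^2\in A$, we have $y\in M_g\setminus L_g$. Thus $K$ is not obstructed in $M_g$, a contradiction.
\end{proof}

\begin{rem}
If $H=1$, then (a) is automatic and $\mu(A\cap xAx^{-1},1)=|AxA|/|A|$. Since $AgA=Ag^{-1}A$ exactly when $gA$ contains an element with square in $A$, we recover \cite[Theorem 3.1]{ZZ}.

If $A$ is normal in $G$, then (a) is equivalent to $G=AN_G(H)$, as one sees by taking $K=H$ in \eqref{stable}. In (b) we have $K=H$ and $\mu(A,H)=1$. By the case $H=1$, condition (b) then says that $N_A(H)/H$ is a perfect code of $N_G(H)/H$. This is the perfect code criterion in \cite[Theorem C]{AAA}.
\end{rem}

The criterion is particularly simple when $H$ is normal in $A$, for example when $A$ is abelian. The following corollary implies \cite[Proposition 1.7]{XZZ}, without the assumption made there that $H$ is a perfect code of $G$.

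\begin{coro}
Let $H\le A\le G$ with $H$ normal in $A$. Then $A$ is a perfect code of $(G,H)$ if and only if $A\cap gHg^{-1}\le H$ for all $g\in G$, and $xA$ contains an element with square in $H$ whenever $x\in G\setminus A$, $x^2\in A$ and $|A:(A\cap xAx^{-1})H|$ is odd.
\end{coro}

\begin{proof}
Here $\fix(K)$ equals $|A:H|$ if $K\le H$, and $0$ otherwise. So stability is equivalent to the first condition. Assume that it holds, and let $x\in G\setminus A$ with $x^2\in A$. Then $K=H\cap L_x$ is normal in $M_x$, and $\mu(L_x,K)=|A:L_xH|$. An element $y\in xA$ with $y^2\in H$ lies in $M_x$, so it normalizes $K$ and satisfies $y^2\in K$. Now apply Theorem \ref{main}.
\end{proof}

\section{Reduction to $2$-groups}
\label{sec:two}

For Cayley graphs, only the $2$-subgroups of $G$ matter. The next result shows that for a general pair their place is taken by the $2$-subgroups of the groups $N_G(K)/K$ with $K\le H$.

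\begin{theorem}\label{local}
Let $H\le A\le G$. Then $A$ is a perfect code of $(G,H)$ if and only if $(G,A,H)$ is stable and the following holds: whenever $K\le H$ and $K\le E\le N_G(K)$ are such that $E/K$ is a $2$-group, $|E:E\cap A|=2$ and $\mu(E\cap A,K)$ is odd, some element of $E\setminus A$ has its square in $K$.
\end{theorem}

\begin{proof}
Suppose that $A$ is a perfect code of $(G,H)$. Stability holds by Theorem \ref{main}. Let $K$ and $E$ be as stated, and take $x\in E\setminus A$. Since $E\cap A$ has index $2$ in $E$, we have $E\cap A\le L_x$ and $E\le M_x$. By Lemma \ref{match}, the $(E\cap A)$-set $B$ extends to $E$. So $K$ is not obstructed in $E$ by Lemma \ref{ext}, and the required element exists.

Now suppose that $(G,A,H)$ is stable but $A$ is not a perfect code of $(G,H)$. As in the proof of Theorem \ref{main}, there is $g\in G\setminus A$ such that the $L_g$-set $B$ satisfies Lemma \ref{ext}(a) but does not extend to $M_g$. Take $K$ and $F\le M_g$ as in Lemma \ref{loc}, and note that $F\cap L_g=F\cap A$. Since $K$ fixes a point of $B$, we may conjugate by an element of $A$ and assume that $K\le H$. Then the stated condition fails for $K$ and $E=F$.
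\end{proof}

If $H=1$, then $\mu(D,1)=|A:D|$. So we recover the following known result, which we shall need below.

\begin{coro}[\cite{Z,Q}]\label{sylow}
Let $A\le G$, and let $Q$ be a Sylow $2$-subgroup of $A$. Then $A$ is a perfect code of $G$ if and only if every subgroup of $G$ containing $Q$ with index $2$ has an involution outside $Q$.
\end{coro}

When $H$ has odd order, the parity condition reduces to a family of problems on Cayley graphs. For $K\le H$, let $c(K)$ be the number of $A$-conjugates of $K$ contained in $H$.

\begin{theorem}\label{oddH}
Let $H\le A\le G$ with $|H|$ odd. Then $A$ is a perfect code of $(G,H)$ if and only if $(G,A,H)$ is stable and $N_A(K)/K$ is a perfect code of $N_G(K)/K$ for every $K\le H$ with $c(K)$ odd.
\end{theorem}

\begin{proof}
Let $K\le H$ and $K\le D\le N_A(K)$, where $D/K$ is a $2$-group. Point stabilizers have odd order, so $D/K$ acts freely on $B^K$. Since $\fix(K)=c(K)|N_A(K)|/|H|$, we obtain
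\[
\mu(D,K)=\frac{\fix(K)}{|D:K|}=\frac{c(K)\,|N_A(K):D|}{|H:K|}.
\]
This is odd if and only if $c(K)$ is odd and $D/K$ is a Sylow $2$-subgroup of $N_A(K)/K$. The result follows from Theorem \ref{local} and from Corollary \ref{sylow} applied to $N_G(K)/K$.
\end{proof}

Zhang and Zhou \cite{ZZ} proved that subgroups of odd order or odd index are perfect codes. For pairs this is false, even for odd order \cite{XZZ}. The following is the appropriate generalization.

\begin{theorem}\label{odd}
Let $H\le A\le G$. Suppose that $|A|$ is odd, or that $|G:A|$ is odd and $H$ is a $2$-group. Then $A$ is a perfect code of $(G,H)$ if and only if $(G,A,H)$ is stable.
\end{theorem}

\begin{proof}
Only the sufficiency needs proof. Let $K$ and $E$ be as in Theorem \ref{local}, and set $D=E\cap A$. If $|A|$ is odd, then $D=K$, so every element of $E\setminus A$ has its square in $K$. In the other case $E$ is a $2$-group and the number of blocks is odd, so $E$ stabilizes a block $gB$. By stability and Lemma \ref{marks}, the $D$-sets $B$ and $gB$ are isomorphic. Hence $B$ extends to $E$, and Lemma \ref{ext} provides the required element.
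\end{proof}

\begin{rem}
Let $G=\Alt(7)$, $A=\Alt(6)$ and $H=\langle(1\,2\,3\,4\,5)\rangle$. This triple is stable by Sylow's theorem. Since $|G:A|=7$, the subgroup $A$ is a perfect code of $G$. However, $c(H)=1$, and $N_A(H)/H$ is the subgroup of order $2$ in the cyclic group $N_G(H)/H$ of order $4$. By Theorem \ref{oddH}, $A$ is not a perfect code of $(G,H)$. So the assumption on $H$ in Theorem \ref{odd} cannot be dropped, and in Theorem \ref{local} one cannot restrict $K$ to $2$-groups.
\end{rem}

\section{Subgroup perfect codes in symmetric groups}
\label{sec:sym}

Our first application was previously known for $H=S_\ell$ in its natural embedding \cite[Proposition 1.8]{XZZ}.

\begin{theorem}\label{sym}
Let $S_m\le S_n$ be the natural embedding. Then $S_m$ is a perfect code of $(S_n,H)$ for every $H\le S_m$.
\end{theorem}

\begin{proof}
Write $A=S_m=\Sym(\Delta)$. If $K$ and $gKg^{-1}$ lie in $A$, then $g$ maps the support of $K$ into $\Delta$. So $g$ agrees on this support with some $a\in A$, and $gKg^{-1}=aKa^{-1}$. This proves stability.

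Let $x\notin A$ and $x^2\in A$. Then $x$ preserves $\Sigma=\Delta\cap x\Delta$, and $L_x=\Sym(\Sigma)$. Let $l\in L_x$ agree with $x$ on $\Sigma$, and set $y=xl^{-1}\in xA$. As $y$ fixes $\Sigma$ pointwise, it centralizes $L_x$. As $y^2\in L_x$, we also have $y^2=1$. Hence Theorem \ref{main} applies.
\end{proof}

Our last result answers \cite[Question 1.9]{XZZ}. For the maximality assertion only, we use the following theorem of Jones \cite{Jones}. If a primitive group of degree $n$ contains a cycle with exactly two fixed points, then either it contains $\Alt(n)$, or $n-1$ is a prime power and the group lies between $\PGL_2(n-1)$ and $\PGaL_2(n-1)$.

\begin{theorem}\label{proj}
Let $q=p^f\ge5$, where $p$ is an odd prime, and let $A=\PGaL_2(q)$ act on the projective line. Then $A$ is a maximal subgroup of $S_{q+1}$. It is a perfect code of $S_{q+1}$ if and only if $f$ is odd or $p\not\equiv1\pmod8$.
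\end{theorem}

\begin{proof}
The group $A$ is primitive and contains a $(q-1)$-cycle, which is an odd permutation. So $A$ is maximal by the theorem of Jones.

Let $\varepsilon=\pm1$ with $q\equiv\varepsilon\pmod4$. The group $\PGL_2(q)$ has a cyclic subgroup $T$ of order $q-\varepsilon$ that fixes $1+\varepsilon$ points and is regular on the others. Its normalizer in $\PGL_2(q)$ is dihedral of order $2|T|$. Identify the regular orbit with $T$, so that $T$ acts by multiplication and an involution $b\in\PGL_2(q)$ acts by inversion. When $\varepsilon=1$, we take $T=\mathbb F_q^\times$ and $b:t\mapsto1/t$. This is always the case for even $f$, since then $q\equiv1\pmod8$.

Let $2^e$ be the $2$-part of $f$, let $r=p^{f/2^e}$, and let $\phi$ be the field automorphism $t\mapsto t^r$. Then $\phi$ has order $2^e$, and $r\equiv p\pmod8$. Write $T=C\times R$, where $N=|C|\ge4$ is a power of $2$ and $|R|$ is odd. Set
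\[
S=\langle b\rangle\times\langle\phi\rangle,\qquad Q=C\rtimes S.
\]
Comparing orders shows that $Q$ is a Sylow $2$-subgroup of $A$. We need two facts.
\begin{enumerate}[(i)]
\item The set $C$ is the only $Q$-orbit of length $N$. Indeed, the $Q$-orbits on $T$ are the sets $C\times O$, where $O$ is an $S$-orbit on $R$, and $b$ fixes only the identity of $R$.
\item The group $S$ acts faithfully on $C$, and $b$ is its only involution with exactly two fixed points on the projective line. This is clear for odd $f$. For even $f$, the other involutions are $t\mapsto t^{\pm\sqrt q}$. Each has $\sqrt q+1$ fixed points, and neither is trivial on $C$, since $N$ divides neither $\sqrt q-1$ nor $\sqrt q+1$.
\end{enumerate}

\smallskip
\textbf{Case 1.}~$f$ is odd or $p\not\equiv1\pmod8$.

Let $Q\le E\le S_{q+1}$ with $|E:Q|=2$. By Corollary \ref{sylow}, we must find an involution in $E\setminus Q$. By (i), $E$ preserves the orbit $C$, so some $x\in E\setminus Q$ fixes the point $1\in C$. The stabilizer of this point in $Q$ is $S$. Hence $x$ normalizes $S$ and $x^2\in S$. By (ii), $x$ commutes with $b$.

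An element $cw$, with $c\in C$ and $w\in S$, is inverted by $b$ only if $w^2=1$ and $w$ commutes with $c$. If such an element has order $N$, then $c$ generates $C$, and so $w=1$ by (ii). Thus the generators of $C$ are the only elements of order $N$ in $Q$ inverted by $b$. It follows that $x$ normalizes $C$, say $xcx^{-1}=c^u$ for all $c\in C$, with $u$ odd.

If $f$ is odd, then $x^2\in\{1,b\}$. Since $u^2\not\equiv-1\pmod4$, we have $x^2=1$, as required.

If $f$ is even, then $N\ge8$ and $\{0,\infty\}$ is the only $Q$-orbit of length $2$. So $x^2$ fixes $0$, and $x^2=\phi^k$ for some $k$. Then $r^k\equiv u^2\pmod N$, whence $p^k\equiv1\pmod8$. As $p\not\equiv1\pmod8$, the integer $k$ is even. Set $y=x\phi^{-k/2}$. Then $y^2\in S$ centralizes $C$, so $y^2=1$ by (ii).

\smallskip
\textbf{Case 2.}~$f$ is even and $p\equiv1\pmod8$.

Since $r\equiv1\pmod8$, there is an integer $u$ with $u^2\equiv r\pmod N$. Embed $S$ in the abstract group $\widehat S=\langle b\rangle\times\langle x\rangle$, where $x$ has order $2^{e+1}$ and $x^2=\phi$. Let $x$ act on $C$ by $c\mapsto c^u$, and form $E=C\rtimes\widehat S$. Then $|E:Q|=2$. Modulo $C$, the square of an element of $E\setminus Q$ is an odd power of $\phi$. Hence $E\setminus Q$ contains no involution.

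We claim that the $S$-set $R$ extends to $\widehat S$. Since $\widehat S$ is abelian, condition (a) of Lemma \ref{ext} holds. A subgroup containing $\phi=x^2$ is not obstructed. So it suffices to count the orbits of points not fixed by $\phi$.

Consider the points of $R$ whose $\langle\phi\rangle$-orbit has length $2^j$, where $1\le j\le e$. Set $\psi=\phi^{2^{j-1}}$ and $s=r^{2^{j-1}}$. Then $\psi$ is the map $t\mapsto t^s$, and
\begin{equation}\label{cong}
s\equiv1\pmod{2^{j+2}}.
\end{equation}
The subgroup of $R$ fixed by $\psi^2$ is the odd part of $\mathbb F_{s^2}^\times$. It equals $R'\times R''$, where $|R'|$ is the odd part of $s-1$ and $|R''|=(s+1)/2$. Here $\psi$ fixes $R'$ pointwise and inverts $R''$. So the points in question are the pairs $(\rho',\rho'')$ with $\rho''\ne1$, and there are $(s-1)/2$ choices for $\rho''$.

None of these points is fixed by $b$, and $b\psi$ fixes exactly those with $\rho'=1$. Therefore the stabilizer in $S$ is $\langle\psi^2,b\psi\rangle$, of index $2^j$, if $\rho'=1$. Otherwise it is $\langle\psi^2\rangle$, of index $2^{j+1}$. The numbers of orbits of these two types are
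\[
\frac{s-1}{2^{j+1}}\qquad\text{and}\qquad(|R'|-1)\,\frac{s-1}{2^{j+2}}.
\]
Both are even by \eqref{cong}, and the claim follows from Lemma \ref{ext}.

Now let $E$ act on the set $T=C\times R$ by
\[
cw\cdot(c',\rho)=(c\,w(c'),\,w(\rho))\qquad(c\in C,\ w\in\widehat S).
\]
Let it act on $\{0,\infty\}$ with $C$ and $x$ acting trivially and $b$ interchanging the two points. This extends the action of $Q$ on the projective line. The kernel meets $Q$ trivially, and so it is trivial because $E\setminus Q$ has no involution. Thus $Q\le E\le S_{q+1}$, and $A$ is not a perfect code of $S_{q+1}$ by Corollary \ref{sylow}.
\end{proof}

\end{document}
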